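\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\XX}{\mathsf X}
\newcommand{\YY}{\mathsf Y}
\newcommand{\I}{\mathbf I}
\renewcommand{\P}{\mathbf P}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ma}{\mathsf a}
\newcommand{\mb}{\mathsf b}
\newcommand{\mc}{\mathsf c}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A direct energy proof for the VPB/VPL system]{A direct energy proof of stability for the Vlasov--Poisson--Boltzmann/Landau system with polynomial tails}
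\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cao, Deng and Li on global existence, uniqueness and decay for the non-cutoff Vlasov--Poisson--Boltzmann system and the Vlasov--Poisson--Landau system near a Maxwellian $\mu$, in polynomially weighted $H^2_{x,v}$ spaces. The semigroup theory of the original proof is replaced by one energy estimate with the weight $1/(\mu+\delta\jv^{-2m})$. For this weight the linearized collision form is exactly the sum of a Gaussian form and $\delta$ times a polynomial form. The proof covers the torus and the specularly reflecting box, for all the original collision kernels and under a weaker smallness assumption. The original statement also allows other unions of cubes, and we show that it fails for them.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Models and equations}
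Two species of charged particles in a domain $\Omega$, with densities $F_\pm(t,x,v)\ge0$, $v\in\R^3$, evolve by
\begin{equation}\label{vpb}
\pa_tF_\pm+v\cdot\na_xF_\pm\mp\na_x\phi\cdot\na_vF_\pm=Q(F_++F_-,F_\pm),\qquad -\Delta_x\phi=\int(F_+-F_-)\,dv,\quad\int_\Omega\phi\,dx=0.
\end{equation}
In the Vlasov--Poisson--Boltzmann (VPB) system,
\[
Q(G,F)=\int_{\R^3}\int_{\mathbb S^2}B\,(G_*'F'-G_*F)\,d\sigma dv_*,\qquad v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .
\]
Let $\theta$ be the angle between $\sigma$ and $v-v_*$. As in \cite{CDL}, the kernel $B=|v-v_*|^\gamma b(\cos\theta)$ is supported in $0\le\theta\le\pi/2$, where it satisfies
\[
\mathcal K\theta^{-1-2s}\le\sin\theta\,b(\cos\theta)\le\mathcal K^{-1}\theta^{-1-2s},\qquad -3<\gamma\le1,\quad \tfrac12\le s<1,\quad\gamma+2s>-1 .
\]
In the Vlasov--Poisson--Landau (VPL) system, $-3\le\gamma\le1$ and
\[
Q(G,F)=\na_v\cdot\big((\mathbf a*G)\na_vF-(\mathbf b*G)F\big)=(\mathbf a*G):\na_v^2F-(\mathbf c*G)F .
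\]
Here $\mathbf a(z)=|z|^\gamma(|z|^2I-z\otimes z)$, $\mathbf b(z)=-2|z|^\gamma z$ and $\mathbf c(z)=-2(\gamma+3)|z|^\gamma$, except that $\mathbf c=-8\pi\delta_0$ if $\gamma=-3$. We put $s=1$ in the Landau case.

\subsection{Reformulation}
For a pair $f=(f_+,f_-)$ put $\bar f=\frac12(f_++f_-)$ and $\varrho_f=\int(f_+-f_-)\,dv$. Let $\phi_f$ be the function of mean zero for which $-\Delta\phi_f$ is $\varrho_f$ minus its mean. With $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F_\pm=\mu+f_\pm$, the system \eqref{vpb} becomes
\begin{equation}\label{eq}
\pa_tf=\B(f,f),\qquad \B_\pm(g,f):=-v\cdot\na_xf_\pm\pm\na\phi_g\cdot\na_v(\mu+f_\pm)+2Q(\mu+\bar g,\mu+f_\pm).
\end{equation}
Separating the linear terms gives
\begin{equation}\label{lin}
\pa_tf_\pm+v\cdot\na_xf_\pm\pm\na\phi_f\cdot v\mu=L_\pm f+N_\pm,\qquad L_\pm f=2Q(\mu,f_\pm)+2Q(\bar f,\mu),
\end{equation}
where $N_\pm=N_\pm(f)=\pm\na\phi_f\cdot\na_vf_\pm+2Q(\bar f,f_\pm)$. The projection onto $\ker L$ is
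\[
\P_\pm f=\big(\ma\pm\tfrac12\varrho_f+\mb\cdot v+\mc(|v|^2-3)\big)\mu,\qquad(\ma,\mb,\mc)=\int\big(1,v,\tfrac16(|v|^2-3)\big)\bar f\,dv .
\]

\subsection{Domains}
On a \emph{torus} $\Omega=\prod_{i=1}^3\R/T_i\mathbb Z$ we impose the conserved conditions
\begin{equation}\label{cons}
\iint f_\pm\,dvdx=0,\qquad 2\iint|v|^2\bar f\,dvdx+\int|\na\phi_f|^2dx=0,\qquad\iint v\bar f\,dvdx=0 .
\end{equation}
A \emph{box} is a product of three bounded open intervals, and a \emph{union of cubes} is a finite union of boxes. On such a domain the last condition in \eqref{cons} is dropped. The boundary conditions are $\pa_n\phi=0$ and specular reflection. If $R_i$ changes the sign of the $i$th coordinate, specular reflection is the first of the two identities
\begin{equation}\label{comp}
f(x,R_iv)=f(x,v),\qquad\pa_{x_i}f(x,R_iv)=-\pa_{x_i}f(x,v)\qquad\text{on the faces normal to }e_i .
\end{equation}
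These are the compatible specular conditions of \cite{CDL} that make sense in $H^2$.

\subsection{Notations}
The constants $c,C>0$ depend only on $\Omega$ and the collision kernel. Any further dependence is shown by subscripts. We write $\jv=(1+|v|^2)^{1/2}$, $(\cdot,\cdot)$ for the product of $L^2_v$, $(f,h)_n=(f,\jv^{2n}h)$, and $|f|_n^2=(f,f)_n$ for the squared norm of $L^2_n$. The dissipation norm is given by
\[
|h|_D=\|\jv^{\gamma/2}h\|_{H^s_v}\ \ \text{(Boltzmann)},\qquad|h|_D^2=\int\jv^\gamma\big(h^2+|\na h|^2+|v\times\na h|^2\big)dv\ \ \text{(Landau)},
\]
and $D_n$ is the space with norm $|h|_{D,n}=|\jv^nh|_D$. Double bars, as in $\|f\|_n$ and $\|f\|_{D,n}$, add the $L^2_x$ norm. For pairs, products and squared norms are summed over $\pm$.

We use the following exponents. The first three are those of \cite{CDL}.
\[
\begin{array}{l|ccccc}
&p&q&k_0&\kappa&m\\\hline
\text{Boltzmann}&6s+2(1-\gamma)&6s+3(1-\gamma)&14&2s&10\\
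\text{Landau}&3&4-\gamma&7&1&6-\gamma/2
\end{array}
\qquad\quad k_*=k_0+\tfrac43\min\{\gamma,0\}.
\]
For a pair of multi-indices $a=(\alpha,\beta)$ put $\pa^a=\pa_x^\alpha\pa_v^\beta$ and $n_a=k+2q-p|\alpha|-q|\beta|$. Define
\[
\|f\|_{X_k}^2=\sum_{|a|\le2}\|\pa^af\|_{n_a}^2,\qquad\|f\|_{Y_k}^2=\sum_{|a|\le2}\|\pa^af\|_{D,n_a}^2,\qquad\|f\|_Z=\|f\|_{H^2_xL^2_v},\qquad\Phi(f)=\|\varrho_f\|_{H^2_x}.
\]
A \emph{solution} is a distributional solution of \eqref{eq} that is bounded in $X_{k_0}$ on bounded time intervals and satisfies $\mu+f_\pm\ge0$ and the boundary conditions. By the equation, it is weakly continuous in $X_{k_0}$.

\subsection{Main results}
\begin{thm}[Global existence, uniqueness and decay]\label{main}
Let $\Omega$ be a torus or a box. There are $M,\lambda>0$ and, for each $k\ge k_*$, a quadratic form $\E_k(f)$ equivalent to $\|f\|^2_{X_k}+\|\na\phi_f\|_{H^2}^2$, with the following property. Let $f_0$ satisfy $\mu+f_{0,\pm}\ge0$, the conditions \eqref{cons}, in a box also \eqref{comp}, and $\E_{k_0}(f_0)\le M$. Then \eqref{eq} has a unique global solution with $f(0)=f_0$. For every $k\ge k_0$ with $f_0\in X_k$ and every $t\ge0$,
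\begin{align}
\E_k(f(t))&\le2\E_k(f_0),\label{bd}\\
\E_k(f(t))&\le e^{-\lambda t}\E_k(f_0)&&\text{if }\gamma\ge0,\label{hard}\\
\E_{k-l}(f(t))&\le C_{k,l}(1+t)^{-2l/|\gamma|}\E_k(f_0)&&\text{if }\gamma<0,\quad0<l\le k-k_* .\label{soft}
\end{align}
\end{thm}

\begin{rmk}
On these domains Theorem \ref{main} contains the main theorem of \cite{CDL}. That theorem assumes $k\ge k_0+4+l$ and smallness in $X_{k_0+l}$, with $l=0$ for $\gamma\ge0$ and $l>|\gamma|/2$ for $\gamma<0$. Its norms carry positive coefficients and bounded factors $\exp(\pm A\phi/\jv^2)$, and are equivalent to ours. As in \cite{CDL}, the functional $\E_k$ is constructed in the proof; see \eqref{defE}. Our $M$ and $\lambda$ depend on neither $k$ nor $l$.
\end{rmk}

The theorem in \cite{CDL} is stated for every union of cubes. We do not prove it in that generality, because it is false there. The next result also shows that \eqref{comp} cannot be omitted. We identify two domains that differ by finitely many segments.

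\begin{prop}\label{false}
\textup{(i)} In a box, the initial value of every solution satisfies \eqref{comp}.

\textup{(ii)} Let $\Omega$ be a union of cubes that is not a box. There are smooth data, arbitrarily small in any given $X_k$, that satisfy $\mu+f_{0,\pm}\ge0$, $\phi_{f_0}=0$, \eqref{cons} and \eqref{comp}, and for which no global solution has both $\na\phi_f(t)\in H^2(\Omega)$ for all $t$ and $\|f(t)\|_{X_{k_0}}\to0$.
\end{prop}

\subsection{Strategies and ideas of the proof}
For perturbations with Gaussian decay, stability was proved by Guo \cite{G12} for the VPL system and by Duan and Liu \cite{DL} for the non-cutoff VPB system. In that setting $L$ is symmetric and nonpositive. With a polynomial weight one only has $(Lf,f)_n\le-c|f|_{D,n}^2+C_n|f|_0^2$. The main problem is to control the last term.

Two methods are in use. The first is the factorization of semigroups of Gualdani, Mischler and Mouhot \cite{GMM}. It was applied to the Landau equation in \cite{CTW,CM}, to the non-cutoff Boltzmann equation in \cite{HTT,AMSY,CHJ}, and to systems with fields by Cao, Deng and Li \cite{CDL,CDL2}. The proof in \cite{CDL} needs decay estimates for three semigroups, two Duhamel expansions, a smoothing estimate obtained from an adjoint semigroup, and a norm defined by an integral along the linear flow. The second method goes back to Caflisch \cite{Caf}. It replaces the equation by a coupled system for a Gaussian part and a polynomial part; see \cite{BMM,CG,CDuL} for equations without a field.

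We use no semigroup and no auxiliary system. Put $\omega=\jv^{-2m}$ and test \eqref{lin} with
\[
u=f/\mu_\delta,\qquad\mu_\delta=\mu+\delta\omega .
\]
Since $f=\mu u+\delta\omega u$, linearity gives
\begin{equation}\label{key}
(Lf,f/\mu_\delta)=(L(\mu u),u)+\delta\,(L(\omega u),\omega u)_m .
\end{equation}
The first term is the classical Gaussian form. The second is the polynomial form, and its bad part now carries the small factor $\delta$. The usual macroscopic estimate therefore absorbs it. For fixed $\delta$, the energy $\int f^2/\mu_\delta\,dv$ is equivalent to the polynomial energy $|f|_m^2$. One may view \eqref{key} as a pointwise version of Caflisch's decomposition. Weights that are Gaussian on a ball and polynomial outside it have been used for boundary terms \cite{CM2}, but we know of no earlier use of \eqref{key}.

The nonlinear estimate also becomes shorter. All linear commutators are compact in $v$, so no hierarchy of coefficients is needed in $X_k$. We run the estimate down to the index $k_*$, at which the norm of the solution is integrable in time. Gronwall's lemma then handles the field, without the weights $\exp(\pm A\phi/\jv^2)$.

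Several ingredients are borrowed. Weights that depend on the number of derivatives, and the use of the decay of the field, come from \cite{G12,CDL}. The macroscopic estimate follows Kawashima \cite{K} and Duan and Strain \cite{DS}. The weighted collision bounds are variants of those in \cite{AMSY,CHJ,CTW,CM} and rest on the same expansions. We derive them from unweighted estimates, because we need their leading constants to be independent of the weight. We also prove local existence, positivity and uniqueness. No result of \cite{CDL} is used.

\subsection{Organization of the paper}
Section \ref{s2} contains the collision bounds, the weighted energy estimate and the local theory. Section \ref{s3} exploits \eqref{key} and proves the main results. Until Section \ref{cubes}, $\Omega$ is a torus.

\section{Basic estimates}\label{s2}

\subsection{Preliminaries on the Boltzmann/Landau operator}
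We prove functional inequalities for Schwartz functions and extend them by density. We often use Ehrling's lemma: a seminorm that is compact relative to a norm is at most $\eta$ times that norm plus $C_\eta$ times any given weaker norm. The following four facts about $Q$ are quoted.

\smallskip\noindent
\textbf{(F1)} \cite[Theorems 1.1 and 1.3]{Mo}. Let $\Pi$ be the orthogonal projection of $L^2(\mu\,dv)$ onto the span of $1,v,|v|^2$. For both operators,
\[
\mathfrak d(u):=-(Q(\mu,\mu u)+Q(\mu u,\mu),u)\ge c\int\jv^\gamma|u-\Pi u|^2\mu\,dv .
\]
(The form $\mathfrak d$ is unchanged when $b$ is symmetrized in $\sigma\mapsto-\sigma$, which makes $b$ bounded below.)

\smallskip\noindent
\textbf{(F2)} \cite[Theorems 1.1 and 1.2]{He}. For the Boltzmann operator,
\[
|(Q(g,f),h)|\le C|g|_5\min\{|f|_{D,2s}|h|_D,\ |f|_{D,s}|h|_{D,s}\}.
\]
If $G\ge0$ and $|G-\mu|_7$ is small, then $-(Q(G,h),h)\ge c|h|_D^2-C|h|_{\gamma/2}^2$. (The norms of $g$ and $G$ used in \cite{He} are bounded by that of $L^1_3\cap L^2_3$, hence by $|\cdot|_5$.)

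\smallskip\noindent
\textbf{(F3)} The regular and singular changes of variables \cite{ADVW,CHJ}. For $\psi(\theta)\ge0$ and $H\ge0$,
\begin{align*}
\iint\psi|v-v_*|^\gamma H(v')\,d\sigma dv&=\int\psi\cos^{-3-\gamma}\tfrac\theta2\,d\sigma\int|v-v_*|^\gamma H(v)\,dv,\\
\iint\psi|v-v_*|^\gamma H(v')\,d\sigma dv_*&=\int\psi\sin^{-3-\gamma}\tfrac\theta2\,d\sigma\int|v-v_*|^\gamma H(v_*)\,dv_* .
\end{align*}

\noindent
\textbf{(F4)} \cite[Lemma 3]{G02}. With $|\xi|_v^2=|\xi|^2+|v\times\xi|^2$, the Landau matrix satisfies $(\mathbf a*\mu)\xi\cdot\xi\ge c\jv^\gamma|\xi|_v^2$.

\begin{lem}\label{LQ}
After replacing $|\cdot|_D$ by an equivalent Hilbert norm, there is $\ve_0>0$ such that the following holds for all $n\ge10$ (Boltzmann) or $n\ge(9+\gamma)/2$ (Landau):
\begin{align}
|(Q(g,f),h)_n|&\le\big(C_n|g|_7|f|_{D,n+\kappa}+C|f|_7|g|_{D,n}\big)|h|_{D,n},\label{Q1}\\
|(Q(g,\mu),h)_n|&\le\big(\tfrac13|g|_{D,n}+C_n|g|_0\big)|h|_{D,n}.\label{Q2}
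\end{align}
If $G=\mu+g\ge0$ and $|g|_7\le\ve_0$, then
\begin{equation}\label{Q3}
(Q(G,f),f)_n\le-|f|_{D,n}^2+C_n|f|_0^2+C|f|_7|g|_{D,n}|f|_{D,n}.
\end{equation}
\end{lem}

The range of $n$ includes $n=m$ and all $n\ge k_*$. After the proof, $|\cdot|_D$ denotes the new norm. In the proof we write $\tilde f=\jv^nf$.

\begin{proof}[Proof in the Boltzmann case]
Put $\nu=\int b\sin^2\frac\theta2\,d\sigma$ and
\[
J_g(h)=\iint|v-v_*|^\gamma|g_*|h^2\,dvdv_*,\qquad I_g(h)=\iiint B|g_*|(h'-h)^2\,d\sigma dvdv_* .
\]
For $|v-v_*|\ge1$ we have $|v-v_*|^\gamma\le C\jv^\gamma\jb{v_*}^3$. For $|v-v_*|\le1$ we use $\jv\sim\jb{v_*}$, $|z|^\gamma\in L_{\rm loc}^{3/(1+2s)}$, and the inequalities of Young and Sobolev. This gives
\begin{equation}\label{J}
J_g(h)\le C|g|_5\|\jv^{\gamma/2}h\|_{H^{s-1/4}}^2 .
\end{equation}
By (F3), $I_g(h)=-2(Q(|g|,h),h)+J_g(h)\int b(\cos^{-3-\gamma}\frac\theta2-1)\,d\sigma$. Also $J_\mu(h)\ge c|h|^2_{\gamma/2}$. So (F2) yields, for some $c_1>0$,
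\begin{equation}\label{I}
I_g(h)\le C|g|_5|h|_{D,1}^2,\qquad\tfrac1{140}I_G(h)+\tfrac\nu2J_\mu(h)\ge3c_1|h|_D^2 .
\end{equation}

\emph{Step 1. Expansion of the weight.} Let $y=\jv\cos\frac\theta2$ and $z=\jb{v_*}\sin\frac\theta2$. Let $e$ be the unit vector along the component of $\sigma$ normal to $v-v_*$. Then
\[
\jb{v'}^2=y^2+z^2+2\tau yz,\qquad\tau=\frac{|v-v_*|\,v_*\cdot e}{\jv\jb{v_*}},\qquad|\tau|\le\frac{|v\times v_*|}{\jv\jb{v_*}}\le1 .
\]
It follows that
\[
\big|\jb{v'}^n-y^n-n\tau y^{n-1}z\big|\le C_ny^{n-2}z^2+2z^n .
\]
Indeed, the last term suffices if $z\ge K_ny$ with $K_n$ large, and Taylor's formula applies otherwise. Insert this in $(Q(g,f),h)_n=\iiint Bg_*f(\jb{v'}^n\tilde h'-\jv^n\tilde h)$. We get $(Q(g,f),h)_n=T_0+T_1+T_2+T_3$, where
\[
T_0=\iiint Bg_*\tilde f\big(\cos^n\tfrac\theta2\,\tilde h'-\tilde h\big),\qquad T_1=n\iiint Bg_*f\,\tau y^{n-1}z\,\tilde h',
\]
and $T_2,T_3$ come from the two error terms. All integrals over $\sigma$ are taken first over $e$. Since $\tau$ is odd in $e$, we may replace $\tilde h'$ by $\tilde h'-\tilde h$ in $T_1$. With $g_2=\jv^2g$, the Cauchy--Schwarz inequality and (F3) give
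\begin{equation}\label{T}
T_1^2\le C_nJ_{g_2}(\jv^{-1}\tilde f)I_g(\tilde h),\qquad T_2^2\le C_nJ_{g_2}(\jv^{-2}\tilde f)J_{g_2}(\tilde h),\qquad T_3^2\le\big(\tfrac\nu4\big)^2J_f(\tilde g)J_f(\tilde h).
\end{equation}
For $T_3$ we used the second formula in (F3) and $2\sin^{n-(3+\gamma)/2}\frac\theta2\le2\sin^8\frac\theta2\le\frac14\sin^2\frac\theta2$.

\emph{Step 2. Upper bound.} We have $|T_0-(Q(g,\tilde f),\tilde h)|^2\le C_nJ_g(\tilde f)J_g(\tilde h)$. In $T_1$ write $\tilde h=\jv H$. Since $|\jb{v'}-y|\le z$, we have $\tilde h'=yH'+O(z|H'|)$, and the argument for \eqref{T} gives $T_1^2\le C_nJ_{g_2}(\tilde f)(I_g(H)+J_{g_2}(H))$. Together with (F2) and \eqref{J}--\eqref{T}, this proves
\begin{equation}\label{up}
|(Q(g,f),h)_n|\le C_n|g|_7|f|_{D,n+2s}|h|_{D,n}+\tfrac\nu4J_f(\tilde g)^{1/2}J_f(\tilde h)^{1/2}.
\end{equation}

\emph{Step 3. Coercivity.} Apply Step 1 to $(Q(G,f),f)_n$, and put $\chi=\cos^{n-4}\frac\theta2$. The identity $2\tilde f\tilde f'=\tilde f^2+\tilde f'^2-(\tilde f'-\tilde f)^2$ and (F3) give
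\[
-T_0\ge\tfrac18\iiint B\chi G_*(\tilde f'-\tilde f)^2+J_G(\tilde f)\int b(1-\chi)\,d\sigma .
\]
By (F3) again, $\iiint B(1-\chi)G_*(\tilde f'-\tilde f)^2$ is at most $10$ times the last term. We spend one seventh of that term in this way. Since $1-\chi\ge1-\cos^6\frac\theta2\ge\frac74\sin^2\frac\theta2$, we obtain
\[
-T_0\ge\tfrac1{70}I_G(\tilde f)+\tfrac32\nu J_G(\tilde f).
\]
The norm $|f|_\flat=\|\jv^{\gamma/2-1}\tilde f\|_{H^{s-1/4}}$ is compact relative to $|f|_{D,n}$, and it controls $|f|_5$. By \eqref{J} and \eqref{T},
\[
|T_1|+|T_2|+|T_3|\le\tfrac1{140}I_G(\tilde f)+C_n|f|_\flat|f|_{D,n}+C|f|_7|g|_{D,n}|f|_{D,n}.
\]
Now use \eqref{I}, Ehrling's lemma, and $J_G\ge J_\mu-C\ve_0|\cdot|_D^2$. For small $\ve_0$ we get \eqref{Q3} for the new norm $(\nu J_\mu(h)+c_1|h|_D^2)^{1/2}$. In this norm \eqref{up} gives \eqref{Q1}. With $f=\mu$ it gives \eqref{Q2}, because $7<n+\gamma/2$.
\end{proof}

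\begin{proof}[Proof in the Landau case]
The coefficients satisfy
\begin{gather*}
|(\mathbf a*g)\xi\cdot\xi'|\le C|g|_7\jv^\gamma|\xi|_v|\xi'|_v,\qquad\Big|\mathbf b*g+2\jv^\gamma v\int g\Big|\le C|g|_7\jv^\gamma+\Gamma_1,\\
\Big|\mathbf c*g+2(\gamma+3)\jv^\gamma\int g\Big|\le C|g|_7\jv^{\gamma-1}+\Gamma_2,\qquad\|\jv^7\Gamma_1\|_{L^2\cap L^3}+|\Gamma_2|_7\le C|g|_7 .
\end{gather*}
To see this, split each kernel with a smooth cutoff at $|z|\sim1$. For the outer parts use $\mathbf a(z)\xi\cdot\xi=|z|^\gamma|z\times\xi|^2$, the mean value theorem, $\jb{v-v_*}^r\le C_r\jv^r\jb{v_*}^{|r|}$ and $\|\jv^5g\|_{L^1}\le C|g|_7$. The inner parts of $\mathbf a,\mathbf b,\mathbf c$ are respectively in $L^2$, in $L^{6/5}$, and a finite measure, so Young's inequality applies to them.

With $\zeta=nv/\jv^2$,
\[
(Q(g,f),h)_n=-\int\big((\mathbf a*g)(\na\tilde f-\zeta\tilde f)-(\mathbf b*g)\tilde f\big)\cdot(\na\tilde h+\zeta\tilde h)\,dv .
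\]
This and $H^1\subset L^6$ give \eqref{Q1}. The nondivergence form of $Q$ and the same splitting give $|Q(g,\mu)|_r\le C_r|g|_{\gamma+4}$ for every $r$. This implies \eqref{Q2} for any equivalent norm, because $\gamma+4<n+\gamma/2$. Finally,
\[
(Q(G,f),f)_n=-\int(\mathbf a*G)\na\tilde f\cdot\na\tilde f+\int\big((\mathbf a*G)\zeta\cdot\zeta+(\mathbf b*G)\cdot\zeta-\tfrac12\mathbf c*G\big)\tilde f^2 .
\]
The leading part of the last bracket is $-(2n-\gamma-3)\jv^\gamma\int G$, which is at most $-3\jv^\gamma$. By (F4), for small $\ve_0$ the right side is therefore at most
\[
-2c_1|f|_{D,n}^2+C_n\big(|\tilde f|^2_{(\gamma-1)/2}+\|\jv^{-7/2}\tilde f\|_{L^4}^2\big),
\]
with $c_1>0$ independent of $n$. Ehrling's lemma gives \eqref{Q3} for the norm $\sqrt{c_1}\,|\cdot|_D$.
\end{proof}

We need the Gaussian coercivity only in the following weak form.

\begin{lem}
For every polynomial $\psi$ of degree at most three, and every pair $u$,
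\begin{gather}
|(Q(\mu,h),\psi)|+|(Q(h,\mu),\psi)|+|(vh,\psi)|\le C_\psi|h|_6,\label{mom}\\
(L(\mu u),u)\le-c\,|(\I-\P)(\mu u)|_6^2 .\label{gauss}
\end{gather}
\end{lem}

\begin{proof}
We have $(Q(g,f),\psi)=\iint g_*f\,\Psi$, where $\Psi=\int B(\psi'-\psi)\,d\sigma$ or $\Psi=\mathbf a(v-v_*):\na^2\psi+2\mathbf b(v-v_*)\cdot\na\psi$. In both cases $|\Psi|\le C_\psi|v-v_*|^{\gamma+1}(\jv+\jb{v_*})^2$. In the first case this follows from Taylor's formula and $\int b\,(v'-v)\,d\sigma=-\nu(v-v_*)$. So the left side of \eqref{mom} is at most $C_\psi\int\jv^4|h|\le C_\psi|h|_6$.

Put $d=\frac12(u_+-u_-)$. Then $-(L(\mu u),u)=4\mathfrak d(\bar u)+4\mathfrak q(d)$, where $\mathfrak q(d)=-(Q(\mu,\mu d),d)$ equals
\[
\tfrac12\iiint B\mu\mu_*(d'-d)^2\qquad\text{or}\qquad\int\mu\,(\mathbf a*\mu)\na d\cdot\na d .
\]
This symmetric form vanishes only on constants. Comparison with the usual expressions $\frac14\iiint B\mu\mu_*(d'+d_*'-d-d_*)^2$ and $\frac12\iint\mu\mu_*|\mathbf a^{1/2}(\na d-\na d_*)|^2$ for $\mathfrak d(d)$ shows that $\mathfrak d\le2\mathfrak q$. By (F1) we thus control $|\mu(\bar u-\Pi\bar u)|_6$ and $|\mu(d-\Pi d)|_6$. It remains to control $\psi=\Pi d-\int\mu d$. It lies in a four-dimensional space on which $\mathfrak q$ is definite, so by \eqref{mom},
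\[
c|\mu\psi|_6^2\le\mathfrak q(\psi)=\mathfrak q(d,\psi)-\mathfrak q(d-\Pi d,\psi)\le C\mathfrak q(d)^{1/2}|\mu\psi|_6 .\qedhere
\]
\end{proof}

\subsection{Estimates on the weight}
Note that $q-p=1-\gamma\ge0$, $p\ge3\kappa\ge3$ and $n_a\ge k$. For $k\ge k_*$, lower order terms will be measured by
\[
\ell_k(f)=\|f\|_{X_{k+(\gamma-1)/2}}+\sum_{|a|\le1}\|\pa^af\|_{D,n_a-1}\le C_k\|f\|_{Y_k}.
\]
Since $k_*\ge3$ and $k_*+q-1+\gamma/2\ge7$, this controls $\|\pa^af\|_0$ for $|a|\le2$ and $\|\pa^af\|_7$ for $|a|\le1$.

\begin{lem}
Let $k\ge k_*$ and $\eta>0$. Then
\begin{equation}\label{low}
\begin{gathered}
\ell_k(f)\le\eta\|f\|_{Y_k}+C_{k,\eta}\|f\|_Z,\\
\|f\|_{Y_{k-1/5}}\le\eta\|f\|_{Y_k}+C_{k,\eta}\|f\|_{Y_{k_*}},\qquad\|f\|_{X_{k-1/2}}\le\eta\|f\|_{X_k}+C_{k,\eta}\|f\|_{Y_{k_*}}.
\end{gathered}
\end{equation}
If $a=a'+a''$, $|a|\le2$ and $a'\ne0$, then
\begin{equation}\label{prod}
\big\||\pa^{a'}g|_7\,|\pa^{a''}f|_{D,n_a+\kappa}\big\|_{L^2_x}\le C_k\|g\|_{X_7}\|f\|_{Y_{k-1/5}},\qquad\|f\|_{L^\infty_xD_{k+\kappa}}\le C_k\|f\|_{Y_k}.
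\end{equation}
For functions of $v$,
\begin{equation}\label{grad}
|(\na_vh,u)_n|\le C_n\min\big\{|h|_{D,n-\gamma}|u|_{D,n},\ |h|_{D,n+p}(|u|_{n-1/2}+|u|_{D,n-1/2})\big\}.
\end{equation}
\end{lem}

\begin{proof}
The quantity $|h|_{D,n}^2$ is equivalent to $\int\jv^{2n+\gamma}(h^2+e[h])\,dv$, where $e[h]$ is $\int_{|z|\le1}|h(v+z)-h(v)|^2|z|^{-3-2s}dz$ or $|\na h|_v^2$. So weights can be interpolated pointwise, which gives the second line of \eqref{low}. By Rellich's theorem the embeddings
\[
D_n\subset L^2_{n+(\gamma-1)/2},\qquad\{h\in D_n:\na_vh\in D_{n-q}\}\subset D_{n-1}
\]
are compact. Ehrling's lemma, applied to $\pa_x^\alpha f(x,\cdot)$ for each $x$ and $\alpha$, gives the first line.

For \eqref{prod} let $j=|a'|$ and $r=j-\frac25$. Expand in Fourier series in $x$ and use $(\jb\xi\jv^{-p})^r\le1+(\jb\xi\jv^{-p})^j$. This shows that $\|f\|_{Y_{k-1/5}}$ controls $\pa^{a''}f$ in $H^r_xD_n$ for
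\[
n=n_{a''}-\tfrac15-rp\ge n_a+\tfrac25p-\tfrac15\ge n_a+\kappa .
\]
If $j=1$, use $H^{3/5}_x\subset L^3_x$ for $\pa^{a''}f$ and $H^1_x\subset L^6_x$ for $\pa^{a'}g$. If $j=2$, use $H_x^{8/5}\subset L_x^\infty$. This also gives the second bound in \eqref{prod}.

In the Boltzmann case $\na_v$ maps $H^s$ to $H^{-s}$, because $s\ge\frac12$. Hence $|(\na_vh,u)_n|\le C_{n,r}|h|_{D,n+r}|u|_{D,n-r-\gamma}$ for every $r$. In the Landau case the last factor can be replaced by $|u|_{n-r-\gamma/2}$. The choices $r=-\gamma$ and $r=p$ give \eqref{grad}.
\end{proof}

\subsection{Weighted estimates}
The next estimate serves for both the local and the global theory. In its statement, the skew-symmetric terms $\int(v\cdot\na_x\pa^af,\pa^af)_n\,dx$ are understood to be zero.

\begin{lem}\label{LE}
There are $\ve_1>0$ and $\eta_k\in(0,1]$, $k\ge k_*$, such that the quadratic forms
\[
\XX_k(f)=\|f\|^2_{X_{k_*}}+\eta_k\|f\|_{X_k}^2,\qquad\YY_k(f)=\|f\|^2_{Y_{k_*}}+\eta_k\|f\|_{Y_k}^2
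\]
have the following property. If $f,g\in\bigcap_kY_k$, $\mu+g_\pm\ge0$ and $\|f\|_{X_7},\|g\|_{X_7}\le\ve_1$, then
\begin{equation}\label{en}
2\XX_k(\B(g,f),f)+\tfrac52\YY_k(f)\le\tfrac32\YY_k(g)+\Phi(g)\XX_k(f)+C\big(\|f\|_Z^2+\|g\|_Z^2\big).
\end{equation}
Here $\XX_k(\cdot,\cdot)$ is the bilinear form of $\XX_k$. The constants $\ve_1$ and $C$ do not depend on $k$.
\end{lem}

\begin{proof}
Write $\Phi=\Phi(g)$. By Sobolev's inequality, $\Phi+\sup_x(|f|_7+|g|_7)\le C\ve_1$. We pair $\pa^a\B_\pm(g,f)$ with $\pa^af_\pm$ in $L^2_xL^2_{n_a}$. Call a term a \emph{remainder} if it is bounded by
\[
\mathcal O=C_k\|f\|_{Y_k}\sum_{h=f,g}\big(\ell_k(h)+\ve_1\|h\|_{Y_{k-1/5}}\big)+C_k\Phi\|f\|_{X_{k-1/2}}\big(\|f\|_{X_{k-1/2}}+\|f\|_{Y_k}\big).
\]

\emph{Transport.} The commutator of $\pa^a$ and $v\cdot\na_x$ replaces a $v$ derivative by an $x$ derivative. This raises $n_a$ by $1-\gamma$. The contribution is thus at most $C\|f\|^2_{X_{k+(\gamma-1)/2}}$, a remainder.

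\emph{Field.} The term $\na\phi_g\cdot v\mu$ gives a remainder, since $\|\na\phi_g\|_{H^2}\le C_k\ell_k(g)$. After an integration by parts, $\na\phi_g\cdot\na_v\pa^af$ contributes at most $C_k\Phi\|f\|_{X_{k-1/2}}^2$. In the other terms one or two derivatives fall on $\na\phi_g$. They are remainders by the second bound in \eqref{grad}, because
\[
\|\na^2\phi_g\|_{L^\infty}+\|\na^3\phi_g\|_{L^3}\le C\Phi,
\]
and the accompanying derivative of $f$ is controlled by $\|f\|_{Y_k}$ in $L^2_xD_{n_a+p}$ or $L^6_xD_{n_a+p}$ respectively.

\emph{Collisions.} By Leibniz's rule, $\pa^aQ(\mu+\bar g,\mu+f_\pm)$ equals
\[
Q(\mu+\bar g,\pa^af_\pm)+Q(\pa^a\bar g,\mu)+\sum_{\substack{a'+a''=a\\a'\ne0}}\binom a{a'}\Big[Q(\pa^{a'}\bar g,\pa^{a''}f_\pm)+Q(\pa^{a'}\mu,\pa^{a''}f_\pm)+Q(\pa^{a''}\bar g,\pa^{a'}\mu)\Big].
\]
Apply \eqref{Q3} to the first term, \eqref{Q2} to the second, and \eqref{Q1} to the sum. The terms containing $\pa^{a'}\mu$ are remainders, since $|a''|\le1$ and $n_a+\kappa\le n_{a''}-1$. Each cubic term has one factor $|\cdot|_7$. If this factor carries a derivative, the term is a remainder by \eqref{prod}, with $f$ and $g$ exchanged when necessary. The only other cubic term is
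\[
C\int|f|_7\,|\pa^ag|_{D,n_a}|\pa^af|_{D,n_a}\,dx,
\]
and its constant does not depend on $k$.

Summing over $a$ and $\pm$, we obtain
\[
(\B(g,f),f)_{X_k}\le-2\|f\|_{Y_k}^2+(\tfrac23+C\ve_1)\|g\|_{Y_k}\|f\|_{Y_k}+\mathcal O .
\]
Take $C\ve_1\le\frac1{12}$. By Young's inequality and \eqref{low}, there is $A_k\ge1$, independent of $\ve_1$, such that
\[
2(\B(g,f),f)_{X_k}+3\|f\|_{Y_k}^2\le\|g\|_{Y_k}^2+\Phi\|f\|_{X_k}^2+A_k\sum_{h=f,g}\big(\|h\|_Z^2+\ve_1\|h\|_{Y_{k_*}}^2\big).
\]
Multiply by $\eta_k=1/A_k$ and add the same inequality for $k_*$. If $(A_{k_*}+1)\ve_1\le\frac12$, this gives \eqref{en}.
\end{proof}

\subsection{Local existence and uniqueness}
\begin{thm}\label{local}
There is $\ve_2>0$ such that, if $\mu+f_{0,\pm}\ge0$ and $\|f_0\|_{X_{k_0}}\le\ve_2$, then \eqref{eq} has a unique solution on $[0,1]$ with $f(0)=f_0$. For every $k\ge k_0$ it satisfies
\begin{equation}\label{locbd}
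\sup_{0\le t\le1}\|f\|_{X_k}^2+\int_0^1\|f\|_{Y_k}^2dt\le C_k\|f_0\|_{X_k}^2 .
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1. Approximate solutions.} Mollify $\mu+f_0$, subtract $\mu$, and cut off in $v$. This gives Schwartz data $f_0^\tau\ge-\mu$ that converge to $f_0$, as $\tau\to0$, in every $X_k$ containing $f_0$. Divide $[0,1]$ into intervals of length $\tau$ and solve
\begin{equation}\label{app}
\pa_tf=\B(g,f)+\tau\mathcal Rf,\qquad\mathcal R=\jv^6(\Delta_{x,v}-\jv^2),\qquad f(0)=f_0^\tau .
\end{equation}
On the first interval $g=0$. On each later interval, $g$ is the time average of $f$ over the preceding one.

Suppose that $g$ is Schwartz, $\mu+g_\pm\ge0$ and $\|g\|_{X_7}\le\ve_1$. Then \eqref{app} is a linear parabolic equation with time-independent coefficients. For $n\ge k_0$, consider its bilinear form with respect to $L^2_xL^2_n$, on the space with norm $\|\na_{x,v}f\|_{n+3}+\|f\|_{n+4}$. By \eqref{Q1} the form is bounded, and by \eqref{Q3} it is coercive up to a multiple of $\|f\|_n^2$. Lions' theorem \cite[Chapter 3]{LM} gives a unique variational solution, the same for all $n$. A derivative of $f$ solves the same equation, with a source built from lower derivatives and polynomial weights. By induction with difference quotients, $f$ is therefore Schwartz.

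Next, let $F=\mu+f_\pm$ and $G=\mu+\bar g$. Since $\mathcal R\mu=-4\jv^6\mu$, we have $\mathcal Rf\ge\mathcal RF$. At a negative minimum of $F(t,\cdot,\cdot)$ we have $\mathcal RF\ge0$ and $Q(G,F)\ge F\,Q(G,1)$, hence $\pa_tF\ge2F\,Q(G,1)$. The function $Q(G,1)$ is a multiple of $|\cdot|^\gamma*G$, or of $G$ if $\gamma=-3$, so it is bounded. The maximum principle gives $F\ge0$.

\emph{Step 2. Passage to the limit.} Integration by parts gives
\[
(\mathcal Rf,f)_{X_k}\le-\tfrac12\|\na_{x,v}f\|^2_{X_{k+3}}-\tfrac12\|f\|^2_{X_{k+4}}+C_k\|f\|^2_{X_{k+3}}\le C_k\|f\|_{X_k}^2 .
\]
By Jensen's inequality, $\int_0^t\|g\|^2\le\int_0^t\|f\|^2$ for every norm. So, as long as $\|f\|_{X_7}\le\ve_1$, estimate \eqref{en} and Gronwall's lemma give
\[
\XX_k(f(t))+\int_0^t\YY_k(f)\le e^{(C+C_k\tau)t}\,\XX_k(f_0^\tau).
\]
For small $\ve_2$, the case $k=k_0$ keeps $\|f\|_{X_7}$ below $\ve_1$. The construction thus reaches $t=1$.

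The embedding of $X_{k_0}$ in $L^2_x(D_{k_0+\kappa}\cap L^2_7)$ is compact, and $\pa_tf$ is bounded in a space of negative order. Along a subsequence, $f$ therefore converges in $L^2_x(D_{k_0+\kappa}\cap L^2_7)$, uniformly in $t$. The averages $g$ have the same limit for $t>0$. By \eqref{Q1} the limit is a solution. It satisfies \eqref{locbd} by weak lower semicontinuity.

\emph{Step 3. Uniqueness.} Let $f$ be this solution and let $f^\sharp$ be any other. Then $u=f^\sharp-f$ solves
\[
(\pa_t+v\cdot\na_x\mp\na\phi_{f^\sharp}\cdot\na_v)u_\pm=\pm\na\phi_u\cdot\na_v(\mu+f_\pm)+2Q(\mu+\bar f+\bar u,u_\pm)+2Q(\bar u,\mu+f_\pm).
\]
By interpolation, $u$ is continuous in time with values in $L^\infty_xL^2_7$. So $\sup_x|u|_7$ is small for a short time after any instant at which $u=0$. On such an interval take the product with $u$ in $L^2_xL^2_n$, with $n=k_0$. The field terms are at most $C\|u\|_n^2$, since $\na\phi_{f^\sharp}$ is bounded, $\|\na\phi_u\|_{L^6}\le C\|u\|_n$ and $\na_vf\in L^3_xL^2_n$. Lemma \ref{LQ} gives
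\[
\frac12\frac d{dt}\|u\|_n^2+\|u\|_{D,n}^2\le C\|u\|_n^2+C\int\big(|u|_7|f|_{D,n+\kappa}+(|u|_7+|f|_7)|u|_{D,n}\big)|u|_{D,n}\,dx .
\]
By smallness and \eqref{prod}, $\frac d{dt}\|u\|_n^2\le C(1+\|f\|^2_{Y_{k_0}})\|u\|_n^2$. Hence $u=0$ on this interval, and so on $[0,1]$.
\end{proof}

\section{Global regularity}\label{s3}

In the next two subsections $f$ solves the linear equation \eqref{lin} with a given source $N$ such that $\int N_\pm\,dv=0$. We assume that $\jv^nf\in L^2_{t,x}H^s_v$ and $\jv^nN\in L^2_{t,x}H_v^{-s}$ for all $n$. Energy identities are then justified by mollifying in $x$, which commutes with $\pa_t+v\cdot\na_x$. We write
\[
r=(\I-\P)f,\qquad|N|_*=\sup\{(N,h)_m:|h|_{D,m}\le1\},\qquad\mathcal S=\|N\|_*^2+\Big|\int_\Omega\P f\,dx\Big|_6^2 .
\]

\subsection{Macroscopic estimate}
\begin{lem}\label{macro}
There is a quadratic form $\mathcal G$ with $|\mathcal G(f)|\le C\|f\|_5^2$ and
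\[
\frac d{dt}\mathcal G(f)+c\|f\|_6^2\le C\big(\|r\|_6^2+\mathcal S\big).
\]
\end{lem}

\begin{proof}
Take Fourier coefficients in $x$ at a frequency $\xi\ne0$, without changing notation. Put $e=\xi/|\xi|$ and let a prime denote $|\xi|^{-1}\pa_t$. The moments
\[
j=\int v(f_+-f_-)\,dv,\qquad\Theta=\int\big((v\cdot e)v-\tfrac13|v|^2e\big)\bar f\,dv,\qquad\Lambda=\tfrac1{10}\int(|v|^2-5)v\bar f\,dv
\]
vanish on the range of $\P$, so they are $O(|r|_6)$. We test \eqref{lin} with polynomials $\psi$ of degree at most three. For these, \eqref{mom} holds, and $|(N,\psi)|\le C_\psi|N|_*$ because $m-\gamma/2\ge5$. Up to errors $O(|r|_6+|N|_*)$ we find
\begin{gather*}
\ma'=-ie\cdot\mb,\qquad\mb'=-ie(\ma+2\mc),\qquad\mc'=-\tfrac i3e\cdot\mb,\qquad\varrho'=0,\\
\Theta'=-i\big(\mb+\tfrac13(e\cdot\mb)e\big),\qquad\Lambda'=-ie\,\mc,\qquad j'=-ie(1+2|\xi|^{-2})\varrho .
\end{gather*}
Let $[\cdot,\cdot]$ be the real part of the Hermitian product, and set
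\[
G_\xi=[\Theta,i\mb]+[\Lambda,ie\mc]+[j,ie\varrho]+\tfrac14[\mb,ie\ma].
\]
Up to errors $O\big((|r|_6+|N|_*)|f|_6\big)$,
\[
G_\xi'\le-|\mb|^2-|\mc|^2-|\varrho|^2+\tfrac14\big(-|\ma|^2+2|\ma||\mc|+|\mb|^2\big)\le-\tfrac18\big(|\ma|^2+|\mb|^2+|\mc|^2+|\varrho|^2\big).
\]
Thus $G_\xi'+c|f|_6^2\le C(|r|_6^2+|N|_*^2)$. Take $\mathcal G=\sum_{\xi\ne0}|\xi|^{-1}G_\xi$. The zero mode of $\P f$ is included in $\mathcal S$.
\end{proof}

\subsection{Recovering the energy from a modified Maxwellian}
Recall that $\omega=\jv^{-2m}$ and $\mu_\delta=\mu+\delta\omega$. The following proposition replaces the semigroup theory.

\begin{prop}\label{PH}
There is a quadratic form $\mathcal H$ with $0\le\mathcal H(f)\le C\|f\|_m^2$ and
\[
\frac d{dt}\mathcal H(f)+c\|f\|_6^2\le C\mathcal S .
\]
\end{prop}

\begin{proof}
Until $\delta\in(0,1]$ is fixed, all constants are independent of it. Put $u=f/\mu_\delta$ and $h=\omega u$, so that $f=\mu u+\delta h$. Since $m+\gamma/2\ge6$, we have $|h|_6\le C|h|_{D,m}$. By \eqref{Q2} and \eqref{Q3} with $G=\mu$, there is therefore a fixed $R$ such that
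\[
(Lh,h)_m\le-|h|_{D,m}^2+C\|h\|^2_{L^2(|v|\le R)}\le-|h|_{D,m}^2+C|f|_0^2 .
\]
In the last step we used $|h|\le(\omega/\mu)|f|$. By \eqref{gauss},
\[
(L(\mu u),u)\le-c\,|r-\delta(\I-\P)h|_6^2\le-\tfrac c2|r|_6^2+C\delta^2|h|_{D,m}^2 .
\]
Inserting both bounds in \eqref{key}, we get for small $\delta$
\begin{equation}\label{static}
(Lf,u)\le-c|r|_6^2-\tfrac\delta2|h|_{D,m}^2+C\delta|f|_0^2 .
\end{equation}

Now multiply \eqref{lin} by $u_\pm$, integrate, and sum over $\pm$. The transport term vanishes. From $\mu u=f-\delta h$ and $\pa_t\varrho_f+\na_x\cdot j=0$, the field term is
\[
\sum_\pm\pm\iint\na\phi_f\cdot v\,\mu u_\pm\,dvdx=\frac12\frac d{dt}\|\na\phi_f\|_{L^2}^2+O\big(\delta\|f\|_6\|h\|_{D,m}\big).
\]
The source satisfies $(N,u)=(N,h)_m\le|N|_*|h|_{D,m}$. With \eqref{static} and Young's inequality, this gives
\[
\frac d{dt}\Big(\iint\frac{|f|^2}{\mu_\delta}\,dvdx+\|\na\phi_f\|^2_{L^2}\Big)+c\|r\|_6^2\le C\delta\|f\|_6^2+C\delta^{-1}\|N\|_*^2 .
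\]
Define
\[
\mathcal H(f)=\iint\frac{|f|^2}{\mu_\delta}\,dvdx+\|\na\phi_f\|_{L^2}^2+\eta\,\mathcal G(f).
\]
Since $1/\mu_\delta\ge c\jv^{10}$, we can choose $\eta>0$, independent of $\delta$, so that $\mathcal H\ge0$ and the term $C\eta\|r\|_6^2$ from Lemma \ref{macro} is absorbed. That lemma supplies the dissipation $c\eta\|f\|_6^2$. We then fix $\delta$ so small that $C\delta\le c\eta/2$.
\end{proof}

\subsection{Proof of the main theorem}
We first treat the torus. The box is treated in Section \ref{cubes}.

\emph{Step 1. The Lyapunov inequality.} In Steps 1 and 2 we assume that $f_0$ lies in every $X_k$. By Theorem \ref{local}, the solution then lies locally in $L^\infty_tX_k\cap L^2_tY_k$ for every $k$, and it continues as long as $\|f\|_{X_{k_0}}\le\ve_2$. By \eqref{Q1}, \eqref{prod} and \eqref{grad}, we have $\jv^n(\pa_t+v\cdot\na_x)\pa^af\in L^2_{t,x}H_v^{-s}$ for all $n$ and $|a|\le2$. Mollifying in $x$ shows that $f$ is continuous in each $X_k$ and satisfies the energy identity. So \eqref{en} with $g=f$ gives, as long as $\|f\|_{X_7}\le\ve_1$,
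\begin{equation}\label{high}
\frac d{dt}\XX_k(f)+\YY_k(f)\le\Phi(f)\XX_k(f)+C\|f\|_Z^2 .
\end{equation}

Testing the equation with $1,v,|v|^2$ shows that \eqref{cons} persists. Hence $|\int\P f\,dx|_6\le C\|\na\phi_f\|_{L^2}^2$. Since $H^2_x$ is an algebra, \eqref{Q1} and the first bound in \eqref{grad} give
\[
\sum_{|\alpha|\le2}\|\pa_x^\alpha N(f)\|_*\le C\|f\|_{X_7}\|f\|_{H^2_xD_{m+\max\{\kappa,-\gamma\}}}\le C\|f\|_{X_7}\|f\|_{Y_{k_*}}.
\]
The last step uses $m+\max\{\kappa,-\gamma\}\le k_*+2(1-\gamma)$, which follows from the table of exponents. We apply Proposition \ref{PH} to each $\pa_x^\alpha f$ and obtain
\begin{equation}\label{lowen}
\frac d{dt}\sum_{|\alpha|\le2}\mathcal H(\pa_x^\alpha f)+c\|f\|_Z^2\le C\|f\|_{X_7}^2\|f\|^2_{Y_{k_*}}.
\end{equation}
Choose $K$, independent of $k$, so that $K$ times the dissipation in \eqref{lowen} absorbs the last term of \eqref{high}. Define
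\begin{equation}\label{defE}
\E_k(f)=\XX_k(f)+K\sum_{|\alpha|\le2}\mathcal H(\pa_x^\alpha f).
\end{equation}
Then $\XX_k\le\E_k\le C\XX_k$. Since $\|\na\phi_f\|_{H^2}+\Phi(f)\le C\|f\|_{X_{k_*}}$, the form $\E_k$ has the equivalence claimed in the theorem. Moreover, there is $\ve_3\in(0,\ve_2]$ such that, for all $k\ge k_*$,
\begin{equation}\label{lyap}
\frac d{dt}\E_k(f)+\tfrac12\YY_k(f)\le\Phi(f)\E_k(f)\qquad\text{as long as }\|f\|_{X_{k_0}}\le\ve_3 .
\end{equation}

\emph{Step 2. Decay and continuation.} Let $[0,T)$ be the maximal interval on which the solution exists and satisfies
\begin{equation}\label{boot}
\|f(t)\|_{X_{k_0}}<\ve_3,\qquad\int_0^t\Phi(f)<\log2 .
\end{equation}
On this interval \eqref{lyap} gives \eqref{bd}.

If $\gamma\ge0$, then $\E_k\le C\YY_k$ with $C$ independent of $k$. Also $\Phi\le C\ve_3$. After decreasing $\ve_3$, we obtain \eqref{hard} from \eqref{lyap}.

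If $\gamma<0$, let $0<l\le k-k_*$, $\vartheta=|\gamma|/(2l)$ and $y(t)=\exp(-\int_0^t\Phi)\,\E_{k-l}(f(t))$. By H\"older's inequality,
\[
\|f\|_{X_{k-l}}^{1+\vartheta}\le\|f\|_{X_{k-l+\gamma/2}}\|f\|_{X_k}^\vartheta\le C\|f\|_{Y_{k-l}}\|f\|_{X_k}^\vartheta .
\]
So \eqref{lyap} at the index $k-l$ and \eqref{bd} give $y'\le-c_{k,l}\,\E_k(f_0)^{-\vartheta}y^{1+\vartheta}$. Since $y(0)\le C_{k,l}\E_k(f_0)$, integration yields \eqref{soft}.

Now take $k=k_0$, and $l=k_0-k_*=\frac43|\gamma|$ if $\gamma<0$. For every $\gamma$ we have shown that
\[
\|f(t)\|_{X_{k_0}}\le C\sqrt M,\qquad\Phi(f(t))\le C\|f(t)\|_{X_{k_*}}\le C\sqrt M\,(1+t)^{-4/3}\qquad(t<T).
\]
For small $M$ this improves both bounds in \eqref{boot} by a factor of two. Hence $T=\infty$.

\emph{Step 3. General data.} Replace $M$ by $M/2$. Let $\chi(v)$ be a smooth cutoff with $0\le\chi\le1$ and $\chi=1$ near the origin. Let $\psi_1,\dots,\psi_6$ be the pairs $(1,0)$, $(0,1)$, $(|v|^2,|v|^2)$ and $(v_i,v_i)$. For $z\in\R^6$ define, componentwise,
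\[
\mu+\mathcal T(f,z)=(\mu+f)\Big(1+\chi\sum_iz_i\psi_i\Big).
\]
The six quantities in \eqref{cons}, evaluated at $\mathcal T(f,z)$, are smooth functions on $X_{k_0}\times\R^6$. Up to constant factors, their $z$ derivative at $(0,0)$ is the Gram matrix of the $\psi_i$ in $L^2(\chi\mu\,dv)$. For small $M$ this derivative is thus invertible at $(f_0,0)$. The implicit function theorem gives $z^j\to0$ such that $f_0^j=\mathcal T(\chi(\cdot/j)f_0,z^j)$ satisfies \eqref{cons}.

For large $j$, the data $f_0^j$ have compact support in $v$ and satisfy $\mu+f^j_{0,\pm}\ge0$. They converge to $f_0$ in every $X_k$ containing $f_0$. So Step 2 applies to them. As in the proof of Theorem \ref{local}, a subsequence of the solutions converges to a solution with datum $f_0$, weakly in $X_k$ at each time. The bounds \eqref{bd}--\eqref{soft} pass to the limit, since $\E_k$ is a continuous nonnegative quadratic form. Uniqueness follows from Theorem \ref{local} on successive unit intervals. \qed

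\subsection{Unions of cubes}\label{cubes}
\begin{proof}[Proof of Theorem \ref{main} in a box]
Let $\Omega=\prod_i(0,T_i/2)$. Extend $f_0$ to the torus with periods $T_i$ by the rule $f_0(R_ix,R_iv)=f_0(x,v)$. By \eqref{comp}, the traces of the extension and of its normal derivative match across each face. So the extension lies in $X_k$ whenever $f_0$ does. It satisfies \eqref{cons}, its momentum being zero by symmetry. We define $\E_k$ by evaluating \eqref{defE} on the extension, with derivatives taken in each of the eight copies of $\Omega$.

Equation \eqref{eq} is invariant under the three reflections. By uniqueness, so is the solution on the torus. Its restriction to $\Omega$ therefore satisfies the specular and Neumann conditions, as well as \eqref{bd}--\eqref{soft}.

Conversely, the extension $f^\sharp$ of any solution in $\Omega$ has matching traces, so it solves \eqref{eq} on the torus. Step 3 of the proof of Theorem \ref{local} uses only the weighted bounds on $f^\sharp$ and its first derivatives, and its continuity in $L_x^\infty L^2_7$. The extension has these properties, which gives uniqueness.
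\end{proof}

\begin{proof}[Proof of Proposition \ref{false}]
(i) Subtract the equation at $(x,R_iv)$ from the equation at $(x,v)$, and test in $(t,v)$. Apart from the contribution of $v_i\big(\pa_{x_i}f(x,v)+\pa_{x_i}f(x,R_iv)\big)$, every term is an $H^1_x$ function whose trace on the faces normal to $e_i$ vanishes by specular reflection. Hence \eqref{comp} holds for almost every $t$. By weak continuity it holds at $t=0$.

(ii) Suppose first that $\Omega$ is disconnected. Take $f_{0,\pm}=\ve\psi(x)\mu$, where $\psi\ne0$ is locally constant with mean zero. Mass is conserved in each component, so no solution tends to zero.

Now let $\Omega$ be connected. The planes containing the faces of the boxes cut it into cells. Call two adjacent cells joined if their common open face lies in $\Omega$. Suppose that, whenever a cell is joined to neighbours in two perpendicular directions, the four cells around their common edge are joined cyclically. Then the property of being joined in the direction $\pm e_i$ passes to joined neighbours in the other directions. The three maximal rows through one cell therefore span a box all of whose inner faces lie in $\Omega$, and from which no further cell can be reached. So $\Omega$ is a box, contrary to the hypothesis.

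Hence, near some boundary point, one local component of $\Omega$ is a wedge $0<\theta<\vartheta$ in cylindrical coordinates $(r,\theta,z)$, with $\vartheta=3\pi/2$ or $2\pi$. We use the classical dual singular function of this wedge; compare \cite{Gr}. Let $\zeta$ be a cutoff with small support, equal to $1$ near $0$. Put
\[
S_0=\zeta(r)\zeta(z)\,r^{-\pi/\vartheta}\cos(\pi\theta/\vartheta)
\]
on the wedge, and $S_0=0$ elsewhere. Then $S_0\in L^2\setminus H^1$ and $\pa_nS_0=0$ on the faces. The pointwise Laplacian $\Delta S_0$ lies in $L^2$ and has mean zero. Let $S_1\in H^1(\Omega)$ be a variational solution of $-\Delta S_1=\Delta S_0$, $\pa_nS_1=0$. The function $S=S_0+S_1\in L^2$ is not constant.

Let $\phi\in H^3(\Omega)$ satisfy $\pa_n\phi=0$. Apply Green's formula to $S_0$ and $\phi$ on $\{r>\eta\}$. Since $\na\phi$ is bounded and $\cos(\pi\theta/\vartheta)$ has mean zero, the boundary term is $O(\eta^{1-\pi/\vartheta})$. Thus $\int S_0\Delta\phi=\int\phi\Delta S_0=-\int S_1\Delta\phi$, that is, $\int S\Delta\phi=0$.

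A solution with $\na\phi_f(t)\in H^2$ must therefore satisfy $\int S\varrho_f(t)\,dx=0$ for all $t$. We have $\pa_t\varrho_f=-\na_x\cdot j$, and $j$ is weakly continuous in $H^2_x$. It follows that $\int S\,\na_x\cdot j(0)\,dx=0$. Since $S$ is not constant, there is $w\in C_c^\infty(\Omega;\R^3)$ with $\int S\,\na\cdot w\,dx\ne0$. Let $\chi(v)\ge0$ be a radial cutoff. For small $\ve$, the data $f_{0,\pm}=\pm\ve\,w(x)\cdot v\,\chi(v)$ have all the listed properties, and their current $j(0)$ is a nonzero multiple of $w$. So no such solution exists.
\end{proof}

\end{document}
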